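\documentclass[12pt,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem*{thm*}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\D}{\mathcal{D}}
\newcommand{\N}{\mathbb{N}}
\DeclareMathOperator{\Homeo}{Homeo}
\DeclareMathOperator{\Exp}{Exp}

\begin{document}

\title[The universal minimal space via idempotents]
{The universal minimal space for homeomorphism groups of
h-homogeneous spaces via idempotents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be the homeomorphism group of an h-homogeneous zero-dimensional
compact Hausdorff space $X$. Glasner and Gutman identified the universal
minimal space of $G$ with the space $\Phi(X)$ of maximal chains of closed
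subsets of $X$. We give a short proof of their theorem by constructing an
equivariant map from $\Phi(X)$ to an arbitrary compact $G$-space. The proof
assumes no Ramsey theorem and no description of the greatest ambit. The dual
Ramsey theorem, on which the earlier proofs rest, is replaced by two
applications of the Ellis--Numakura lemma and is recovered as a by-product.
\end{abstract}

\maketitle
\pagestyle{plain}

\section{Introduction}

Ellis \cite{E69} attached to each topological group $G$ a largest minimal
compact $G$-space $M(G)$. For some large groups this space can be written
down. Pestov \cite{P98} found that it is the circle when
$G=\Homeo_+(S^1)$. For the homeomorphism group of the Cantor set, Glasner
and Weiss \cite{GW03} found that it is the space of maximal chains, which
Uspenskij had introduced in \cite{Usp00}. Kechris, Pestov and Todorcevic
\cite{KPT05} placed the latter result in a general theory of automorphism
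groups of countable structures. Glasner and Gutman \cite{GG11} extended it
to all h-homogeneous spaces, metrizable or not.

The proof in \cite{GG11} applies the dual Ramsey theorem of Graham and
Rothschild \cite{GR71} to symbolic systems whose action is twisted by a
cocycle. It then assembles $M(G)$ from these systems, using the
zero-dimensionality of $M(G)$ and the proximality of the space of chains.
The shortest earlier proof that we know is due to Barto\v{s}ov\'a
\cite{B13}. She derives from the Samuel compactification a description of
$M(G)$ by maximal algebras of syndetic sets, and uses the dual Ramsey
theorem to show that a certain algebra is maximal. This presents $M(G)$ as
a space of orderings of a Boolean algebra, which is then matched with the
space of chains as in \cite[Theorem 8.3]{KPT05}.

The proof below needs none of these ingredients. It maps the space of
chains directly into any compact $G$-space, and a single inequality shows
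that the map is both continuous and equivariant. The combinatorial input,
which the earlier proofs import from \cite{GR71}, is proved here in full.
It comes from the recursion $p_n=\theta(p_{n-1}\cdot n)$, where $\theta$ is
an idempotent operator on ultrafilters of words.

\subsection{H-homogeneous spaces}

Throughout, $X$ is a non-empty zero-dimensional compact Hausdorff space
which is \textbf{h-homogeneous}: each of its non-empty clopen subsets is a
homeomorphic copy of $X$. The cubes $\{0,1\}^\kappa$ with $\kappa$ infinite
and the corona $\beta\omega\setminus\omega$ are examples. We write
$G=\Homeo(X)$ and give $G$ the compact-open topology.

\subsection{The universal minimal space}

By a \textbf{compact $G$-space} we mean a non-empty compact Hausdorff space
with a jointly continuous action of $G$. It is \textbf{minimal} if all its
orbits are dense. A minimal compact $G$-space is \textbf{universal} if it
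maps continuously and equivariantly onto every minimal compact $G$-space.
Up to isomorphism there is exactly one such space \cite{E69}, and this is
$M(G)$.

\subsection{The space of maximal chains}

For a compact Hausdorff space $K$, let $\Exp(K)$ be the compact space of
its non-empty closed subsets, with the Vietoris topology. A continuous map
$K\to K'$ induces, by taking images, a continuous map
$\Exp(K)\to\Exp(K')$. A \textbf{maximal chain} on $X$ is a subset of
$\Exp(X)$ which is linearly ordered by inclusion and is maximal with this
property. The maximal chains form a closed subset $\Phi(X)$ of
$\Exp(\Exp(X))$, and $\Phi(X)$ is a compact $G$-space under
$gc=\{gF:F\in c\}$; see \cite{Usp00}.

\subsection{The main result}

We prove the following theorem of Glasner and Gutman \cite{GG11}.

\begin{thm*}
For every h-homogeneous zero-dimensional compact Hausdorff space $X$, the
universal minimal space of $\Homeo(X)$, with the compact-open topology, is
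$\Phi(X)$.
\end{thm*}

Beyond general topology and the facts just recalled, which are needed to
state the theorem, we use only the two standard facts (A) and (B) of
Subsection \ref{sub:words}.

\subsection{Acknowledgement of sources}

The material on partitions and chains in Sections \ref{sec:prelim} and
\ref{sec:chains} goes back to \cite{GW03,GG11}; we include proofs. Lemma
\ref{lem:HJ} is the known idempotent proof of the Hales--Jewett theorem
(see \cite{C88,FK89,Bl93,BBH94}), run over an increasing sequence of
alphabets. The statement of Proposition \ref{prop:coherent} is an
ultrafilter form of the dual Ramsey theorem, and Carlson, Hindman and
Strauss \cite{CHS06} proved stronger results of this kind. Discarding the
part of a word that follows its last new letter, as in Lemma
\ref{lem:theta}(3), is an idea from the inductive proof of Carlson and
Simpson \cite{CS84}. Coherent sequences of ultrafilters were used to study
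universal minimal spaces by Zucker \cite{Z16}. The step that we have not
seen elsewhere is to make the discarding operator idempotent, so that the
recursion above takes the place of the usual Ramsey induction.

\section{Preliminaries}\label{sec:prelim}

If $X$ is finite then it is a single point and the theorem is trivial. From
now on $X$ is infinite. We put $\N=\{1,2,\dots\}$, $[n]=\{1,\dots,n\}$ and
$[0]=\emptyset$.

\subsection{Clopen partitions}

For $n\geq1$ let $\D_n$ be the set of continuous surjections
$\alpha:X\to[n]$, and let $\D=\bigcup_n\D_n$. We regard $\alpha$ as a
partition of $X$ into numbered clopen \textbf{cells} $\alpha^{-1}(i)$. No
$\D_n$ is empty, because $X$ is infinite and zero-dimensional. A
\textbf{renumbering} of $\alpha\in\D_n$ is a map $\sigma\circ\alpha$ with
$\sigma$ a permutation of $[n]$. We say that $\beta\in\D_n$
\textbf{refines} $\alpha\in\D_k$ if $\alpha=f\circ\beta$ for some
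$f:[n]\to[k]$. Any two partitions have a common refinement.

\subsection{Partition homogeneity}

For $\alpha\in\D$ let $H_\alpha=\{g\in G:\alpha\circ g=\alpha\}$. This
subgroup does not change when $\alpha$ is renumbered.

\begin{lem}\label{lem:hom}
\leavevmode
\begin{enumerate}
\item If $\alpha,\beta\in\D_n$, then $\alpha\circ g=\beta$ for some
$g\in G$.
\item Every neighborhood of the identity of $G$ contains some $H_\alpha$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) By h-homogeneity there are homeomorphisms
$\beta^{-1}(i)\to\alpha^{-1}(i)$ for $i\in[n]$. Let $g$ be their union.

(2) A basic neighborhood is given by finitely many conditions
$gK_i\subset O_i$, where $K_i$ is compact, $O_i$ is open and
$K_i\subset O_i$. Choose clopen sets $A_i$ with
$K_i\subset A_i\subset O_i$, and take $\alpha$ such that each $A_i$ is a
union of cells.
\end{proof}

\subsection{Words and ultrafilters}\label{sub:words}

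A \textbf{word} of length $\ell\geq0$ is a map $u:[\ell]\to\N$, and its
values are its \textbf{letters}. The words form a discrete semigroup $W$
under concatenation, written $u\cdot v$. A letter is identified with a word
of length one. Let $\beta W\supset W$ be the Stone--\v{C}ech
compactification, that is, the space of ultrafilters on $W$. We use the
following facts; see \cite[Chapter 4 and Theorem 2.5]{HS12}.
\begin{enumerate}
\item[(A)] Concatenation extends to an associative operation on $\beta W$
such that $p\mapsto p\cdot q$ is continuous for each $q\in\beta W$ and
$q\mapsto u\cdot q$ is continuous for each $u\in W$. The continuous
extension of an endomorphism of $W$ is an endomorphism of $\beta W$.
\item[(B)] (Ellis--Numakura lemma.) Let a non-empty semigroup carry a
compact Hausdorff topology in which all right translations, or all left
translations, are continuous. Then it contains an idempotent.
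\end{enumerate}

A map $f:[n]\to\N$ defines a \textbf{substitution} $f_*:W\to W$, which
replaces each letter $i\leq n$ by $f(i)$ and leaves the other letters
alone. Thus $f_*u=f\circ u$ when all letters of $u$ lie in $[n]$. We also
write $f_*$ for the continuous extension to $\beta W$. Note that a word $u$
is itself such a map, so it defines a substitution $u_*$.

Let $S_n$ be the closure in $\beta W$ of the set of words whose letters all
lie in $[n]$. Let $W_n$ be the set of words whose set of letters is exactly
$[n]$, and let $T_n$ be its closure. By (A),
$\overline P\cdot\overline Q\subset\overline{P\cdot Q}$ for
$P,Q\subset W$. Hence $S_n$ is a compact semigroup, $T_n$ is a two-sided
ideal of $S_n$, and both $T_n\cdot(n+1)$ and $(n+1)\cdot T_n$ lie in
$T_{n+1}$.

\section{Basic properties of maximal chains}\label{sec:chains}

\subsection{Induced orders}

A maximal chain enters the cells of a partition one at a time, and so it
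numbers them. The next definition and lemma make this precise.

\begin{defn}
For $\alpha\in\D_n$ and $c\in\Phi(X)$ put
$\alpha(c)=\{\alpha(F):F\in c\}$, and let
\[
U_\alpha=\bigl\{c\in\Phi(X):\alpha(c)=\{[1],\dots,[n]\}\bigr\},
\qquad
\D(c)=\{\alpha\in\D:c\in U_\alpha\}.
\]
A surjection $f:[n]\to[k]$ is \textbf{rigid} if it maps every initial
segment of $[n]$ onto an initial segment of $[k]$.
\end{defn}

Since $\alpha(gc)=(\alpha\circ g)(c)$, for $g\in G$ we have
\begin{equation}\label{eq:move}
gc\in U_\alpha\iff\alpha\circ g\in\D(c).
\end{equation}

\begin{lem}\label{lem:chains}
Let $c\in\Phi(X)$.
\begin{enumerate}
\item Every $\alpha\in\D$ has a renumbering in $\D(c)$. In particular,
$\D(c)$ is directed by refinement.
\item If $\alpha,\beta\in\D(c)$ and $\alpha=f\circ\beta$, then $f$ is rigid
and $U_\beta\subset U_\alpha$.
\item The sets $U_\alpha$, $\alpha\in\D(c)$, form a base of clopen
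neighborhoods of $c$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $\alpha\in\D_n$. As $X\in c$, the family
$\alpha(c)\cup\{\emptyset\}$ is a chain from $\emptyset$ to $[n]$. We must
show that consecutive members $I\subsetneq J$ differ by one point. Let $B$
be the intersection of all $F\in c$ with $\alpha(F)=J$. By compactness,
$\alpha(B)=J$. Pick $j\in J\setminus I$ and put
$B'=B\cap\alpha^{-1}(I\cup\{j\})$. This closed set contains every $F\in c$
with $\alpha(F)\subset I$, and it is contained in every $F\in c$ with
$\alpha(F)\supset J$. So $B'\in c$ by maximality. Since
$\alpha(B')=I\cup\{j\}$, we get $J=I\cup\{j\}$.

(2) For every $c'\in U_\beta$ the family $\alpha(c')$ consists of the sets
$f([j])$, $j\geq1$. Taking $c'=c$ shows that these are exactly the
non-empty initial segments of the range of $\alpha$. Both claims follow.

(3) The map $c'\mapsto\alpha(c')$ is continuous with values in a finite
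discrete space, so $U_\alpha$ is clopen. By (1) and (2), the sets
$U_\alpha$ with $\alpha\in\D(c)$ are directed downward. By compactness it
suffices to show that their intersection is $\{c\}$. Let $c'\neq c$. By
maximality there are incomparable sets $F\in c$ and $F'\in c'$. Choose a
clopen set which meets $F$ and misses $F'$, and another which meets $F'$
and misses $F$. By (1), both are unions of cells of some $\alpha\in\D(c)$.
Then $\alpha(F')$ is incomparable with the initial segment $\alpha(F)$, so
$c'\notin U_\alpha$.
\end{proof}

\subsection{Minimality}

\begin{prop}\label{prop:minimal}
The $G$-space $\Phi(X)$ is minimal.
\end{prop}

\begin{proof}
Let $c\in\Phi(X)$ and $\alpha\in\D$. Take a renumbering $\beta\in\D(c)$ of
$\alpha$, and $g\in G$ with $\alpha\circ g=\beta$. Then $gc\in U_\alpha$ by
\eqref{eq:move}. By Lemma \ref{lem:chains}(3), the orbit of $c$ is dense.
\end{proof}

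\section{Calculation of the universal minimal space}

\subsection{Overview}

It remains to prove the following.

\begin{thm}\label{thm:map}
For every compact $G$-space $Y$ there is a continuous equivariant map
$\psi:\Phi(X)\to Y$.
\end{thm}

Indeed, when $Y$ is minimal such a map is onto, so Theorem \ref{thm:map}
and Proposition \ref{prop:minimal} together say that $M(G)=\Phi(X)$.

By Lemma \ref{lem:chains}, the partitions numbered by a given chain are
linked by rigid surjections. In Subsections \ref{sub:idem} and
\ref{sub:coherent}, which do not involve $X$, we construct ultrafilters
$p_n\in T_n$ that are carried to one another by all rigid surjections. In
Subsection \ref{sub:map} we obtain $\psi$ by taking limits along them.

\subsection{Two idempotents}\label{sub:idem}

\begin{lem}\label{lem:HJ}
There are $x_n\in T_n$, $n\geq0$, such that $r_*x_{n+1}=x_n$ for every map
$r:[n+1]\to[n]$ which is the identity on $[n]$.
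\end{lem}

\begin{proof}
Along with $x_n$ we choose a minimal closed left ideal $L_n$ of $S_n$
containing $x_n$. Let $x_0$ be the empty word and $L_0=S_0=\{x_0\}$. Given
$x_n$ and $L_n$, the set $S_{n+1}\cdot(n+1)\cdot x_n$ is a closed left
ideal of $S_{n+1}$ contained in $T_{n+1}$. By Zorn's lemma it contains a
minimal closed left ideal $L_{n+1}$. By (B) there is an idempotent
$e\in L_{n+1}$. Put $x_{n+1}=x_n\cdot e\in L_{n+1}$.

For $r$ as in the statement, the homomorphism $r_*$ maps $S_{n+1}$ into
$S_n$ and fixes $x_n$. So $e'=r_*e$ is an idempotent in
$S_n\cdot x_n\subset L_n$. By minimality $L_n=S_n\cdot e'$, and therefore
$e'$ is a right identity for $L_n$. Hence $r_*x_{n+1}=x_n\cdot e'=x_n$.
\end{proof}

The second idempotent is taken in a semigroup of operators on $\beta W$.

\begin{lem}\label{lem:theta}
There is a continuous map $\theta:\beta W\to\beta W$ such that
\begin{enumerate}
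\item $\theta(T_n)\subset T_n$ for all $n\geq 0$;
\item $\theta\circ f_*=f_*\circ\theta$ for every substitution $f_*$;
\item $\theta(p\cdot a)=\theta(p)$ whenever $p\in T_n$ and $a\in[n]$;
\item $\theta\circ\theta=\theta$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $E$ be the set of continuous maps satisfying (1)--(3). It is closed
under composition. Every map $W\to\beta W$ has a unique continuous
extension to $\beta W$, and by continuity the extension satisfies (1)--(3)
as soon as it does so on words. Thus restriction to $W$ identifies $E$ with
a closed subset of the compact space $(\beta W)^W$. In this topology the
left translation $\theta\mapsto\eta\circ\theta$ is continuous for each
$\eta\in E$, because $\eta$ is continuous. By (B), it suffices to show that
$E$ is non-empty.

Take the $x_n$ of Lemma \ref{lem:HJ}, and for a word $u$ of length $\ell$
put
\[
\theta_0(u)=u_*x_\ell .
\]
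If $u\in W_n$ then $u_*$ maps $W_\ell$ into $W_n$, which gives (1). The
substitutions $(f_*u)_*$ and $f_*\circ u_*$ agree on the letters
$1,\dots,\ell$ and hence on $S_\ell$, which gives (2). For (3), let
$u\in W_n$ and $a\in[n]$, so that $a=u(i)$ for some $i$. Then
$u\cdot a=u\circ r$, where $r:[\ell+1]\to[\ell]$ is the identity on
$[\ell]$ and $r(\ell+1)=i$. Therefore
\[
\theta_0(u\cdot a)=u_*r_*x_{\ell+1}=u_*x_\ell=\theta_0(u).\qedhere
\]
\end{proof}

\subsection{A coherent sequence of ultrafilters}\label{sub:coherent}

\begin{prop}\label{prop:coherent}
There are $p_n\in T_n$, $n\geq0$, such that $f_*p_n=p_k$ for every rigid
surjection $f:[n]\to[k]$.
\end{prop}

\begin{proof}
Let $\theta$ satisfy (1)--(4) of Lemma \ref{lem:theta}. Let $p_0$ be the
empty word and put
\[
p_n=\theta(p_{n-1}\cdot n)\qquad(n\geq1).
\]
Then $p_n\in T_n$ by (1), and $\theta(p_n)=p_n$ for $n\geq1$ by (4).

We argue by induction on $n$, the case $n=0$ being trivial. Let $n\geq1$
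and let $f:[n]\to[k]$ be rigid. Its restriction to $[n-1]$ is a rigid
surjection onto $[m]$, where $m=k-1$ or $m=k$. By (2) and the induction
hypothesis,
\[
f_*p_n=\theta\bigl((f_*p_{n-1})\cdot f(n)\bigr)
      =\theta\bigl(p_m\cdot f(n)\bigr).
\]
If $m=k-1$ then $f(n)=k$, and the right side is $p_k$ by definition. If
$m=k$ then, by (3), the right side is $\theta(p_k)=p_k$.
\end{proof}

\subsection{The map to an arbitrary compact $G$-space}\label{sub:map}

\begin{proof}[Proof of Theorem \ref{thm:map}]
Fix $y_0\in Y$, and fix one partition $\xi_\ell\in\D_\ell$ for each
$\ell\geq1$. For $n\geq1$, a word $u\in W_n$ of length $\ell$ gives a
partition $u\circ\xi_\ell\in\D_n$. By Lemma \ref{lem:hom}(1), for each
$\alpha\in\D_n$ we can choose $g_{\alpha,u}\in G$ with
\[
\alpha\circ g_{\alpha,u}=u\circ\xi_\ell .
\]
The ultrafilter $p_n$ of Proposition \ref{prop:coherent} contains $W_n$,
and $Y$ is compact, so we may define
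\[
y_\alpha=\lim_{u\to p_n}g_{\alpha,u}\,y_0\qquad(\alpha\in\D_n).
\]
For $c\in\Phi(X)$, let $\psi(c)$ be any cluster point of the net
$(y_\beta)_{\beta\in\D(c)}$.

Let $d$ be a continuous pseudometric on $Y$, and put
\[
\delta(\alpha)=\sup\{d(y,gy):y\in Y,\ g\in H_\alpha\}.
\]
We claim that for $h\in G$, $c\in\Phi(X)$ and $\alpha\in\D$,
\begin{equation}\label{eq:key}
hc\in U_\alpha\quad\Longrightarrow\quad
d\bigl(y_\alpha,h\psi(c)\bigr)\leq\delta(\alpha).
\end{equation}
Suppose that $\alpha\in\D_k$ and $hc\in U_\alpha$. By \eqref{eq:move},
$\alpha\circ h\in\D(c)$. Let $\beta\in\D(c)$ be any refinement of
$\alpha\circ h$, say $\beta\in\D_n$ and $\alpha\circ h=f\circ\beta$. For
$u\in W_n$ of length $\ell$,
\[
\alpha\circ h\circ g_{\beta,u}=f\circ u\circ\xi_\ell
=\alpha\circ g_{\alpha,f\circ u}.
\]
Thus $hg_{\beta,u}\in H_\alpha\,g_{\alpha,f\circ u}$, and so
\[
d\bigl(g_{\alpha,f\circ u}\,y_0,\ hg_{\beta,u}\,y_0\bigr)
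\leq\delta(\alpha).
\]
Now take the limit along $p_n$. By Lemma \ref{lem:chains}(2) the map $f$ is
rigid, so $f_*p_n=p_k$ and the first point tends to $y_\alpha$. The second
tends to $hy_\beta$. Hence $d(y_\alpha,hy_\beta)\leq\delta(\alpha)$. This
holds on a tail of the net $(y_\beta)_{\beta\in\D(c)}$, so it holds at the
cluster point $\psi(c)$. This proves \eqref{eq:key}.

Let $c'\in\Phi(X)$ and $\varepsilon>0$. Since the action is jointly
continuous and $Y$ is compact, all $g$ in some neighborhood of the identity
satisfy $\sup_y d(y,gy)\leq\varepsilon$. By Lemmas \ref{lem:hom}(2) and
\ref{lem:chains}(1), there is $\alpha\in\D(c')$ with
$\delta(\alpha)\leq\varepsilon$. Applying \eqref{eq:key} to the pairs
$(\mathrm{id},c')$ and $(h,c)$, we get
\[
d\bigl(\psi(c'),h\psi(c)\bigr)\leq2\varepsilon
\qquad\text{whenever }hc\in U_\alpha .
\]
Here $d$ and $\varepsilon$ are arbitrary, and the continuous pseudometrics
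generate the topology of $Y$. Taking $h=\mathrm{id}$ shows that $\psi$ is
continuous at $c'$, because $U_\alpha$ is a neighborhood of $c'$. Taking
$c'=hc$ shows that $\psi(hc)=h\psi(c)$.
\end{proof}

This completes the proof of the main theorem.

\begin{rem}
The dual Ramsey theorem states that for all positive integers $k\leq m$ and
$s$ there is $\ell$ with the following property: every $s$-coloring of the
$k$-cell partitions of $[\ell]$ is constant on the $k$-cell coarsenings of
some $m$-cell partition. It follows from Proposition \ref{prop:coherent}.
Suppose that for each $\ell$ some coloring fails the property, and give
each $v\in W_k$ the color of its partition into fibers. One color class $P$
belongs to $p_k$. There are finitely many rigid surjections
$f:[m]\to[k]$, and each sends $p_m$ to $p_k$. So some $u\in W_m$ has
$f\circ u\in P$ for all of them. Every $k$-cell coarsening of the fiber
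partition of $u$ is the fiber partition of one of these words $f\circ u$,
a contradiction.
\end{rem}

\end{document}
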